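\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{as}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\limn}{\lim_{n \to \infty}}
\newcommand{\IB}{I^{\mathrm{BRW}}}

\begin{document}
\title{A short proof of the large deviation principle for the maximum of a branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gantert and H\"ofelsauer established a large deviation principle for the rightmost particle of a supercritical branching random walk in the Schr\"oder case. We give a short proof of their theorem which uses only Cram\'er's theorem and textbook facts about offspring generating functions. By convexity, the distribution function of the maximum lies between two linear recursions, and iterating them gives matching bounds for the lower deviations. No estimate on the growth of the population is needed, and a finite offspring mean suffices in place of the $Z \log Z$ condition.
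\end{abstract}

\section{Introduction}

This note concerns the rightmost particle of a branching random walk on the real line. A single ancestor sits at the origin. In each generation, every particle is replaced by a random number of children, with mean $m>1$, and every child takes an independent centred step from the position of its parent. Writing $D_n$ for the $n$-th generation and $S_v$ for the position of a particle $v$, we put
\begin{equation*}
M_n=\max_{v \in D_n} S_v, \qquad \max \emptyset=-\infty .
\end{equation*}
By the work of Hammersley \cite{H74}, Kingman \cite{K75} and Biggins \cite{B76,B77}, on survival $M_n/n$ converges to
\begin{equation*}
x^*=\sup\{x \geq 0 \colon I(x) \leq \log m\},
\end{equation*}
where $I$ is the Cram\'er rate function of the steps. Gantert and H\"ofelsauer \cite[Theorem~3.2]{GH18} found the corresponding large deviation principle. Our purpose is to prove their result, stated below as Theorem~\ref{thm_main}, in a simpler way.

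The hardest part of the theorem is the upper bound on the probability of $\{M_n \leq xn\}$ for $x<x^*$. In \cite{GH18} the process is stopped when the population reaches $n^3$, this time is discretised, and lower deviation theorems for Galton-Watson processes give the cost of the delay. Other parts of that proof use the Kesten-Stigum theorem, the Bahadur-Rao theorem, the survival probability of a critical process and a comparison with independent walks. Ghosh \cite{G22} points out an error in the derivation of the lower deviations in \cite{GH18}, and carries out a version of the argument, with threshold $n^2$, for a related model. Hou \cite{H26}, who allows a random environment, uses a constant threshold, harmonic moments of the population and an a priori exponential bound. Both exclude extinction and assume exponential moments of all orders. Chen and He \cite{CH20} recover the lower deviations, under stronger assumptions than in \cite{GH18}, as part of a moderate deviation theorem. For $x>x^*$, Luo \cite[Proposition~1.1]{L25} has already removed the $Z\log Z$ condition, for general reproduction laws.

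Our proof does not follow the size of the population. The distribution function of $M_n$ arises from that of $M_{n-1}$ by averaging over one step and applying the offspring generating function $f$. Below any line of slope less than $x^*$, its values approach the extinction probability $q$. There $f$ is nearly affine with slope $f'(q)$, so the recursion is nearly that of a random walk killed at a constant rate. Convexity turns this observation into two inequalities, see Lemma~\ref{lem_linear}, and each of them gives one of the two bounds.

Several ingredients are borrowed. The recursion is the classical discrete form of the Fisher-KPP equation. The closest precedent for our use of it is the work of Derrida and Shi \cite{DS17}, who derive lower deviations in continuous time from an integral form of that equation by a saddle point analysis; inequality \eqref{eq_sum} below plays the role of their integral formula. Inequalities like \eqref{eq_step} were iterated by Liu \cite{Liu01} to bound Laplace transforms of fixed points of the smoothing transform. The form \eqref{eq_R} of the rate function appears in \cite{CH20}. Finally, Section~\ref{sec_prelim} rests on the embedded Galton-Watson process from the classical proofs of the law of large numbers \cite{K75,B76,B77}. We claim no novelty for that section, but give its proofs in full.

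We use the following notation. The offspring distribution has weights $(p(k))_{k \in \N_0}$, and $Z_n=|D_n|$. Given the genealogical tree, the steps are independent copies of a random variable $X$. A random walk with the same step distribution and $S_0=0$ is denoted by $(S_n)_{n \in \N_0}$. We write $\P^*=\P(\,\cdot \mid Z_n>0 \text{ for all } n)$, and we agree that $\log 0=-\infty$ and $e^{-\infty}=0$.

Section~\ref{sec_rate} lists the assumptions and everything that we quote without proof. The theorem is stated in Section~\ref{sec_results}. Section~\ref{sec_prelim} treats the conditioning, the upper tail and the speed, and Section~\ref{sec_proofs} contains the main argument.

\section{Rate functions and assumptions} \label{sec_rate}

\subsection{Rate function of the random walk}

\begin{as} \label{as_step}
The step $X$ is centred, and $\E[e^{\lambda X}]$ is finite for all $\lambda$ in a neighbourhood of $0$.
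\end{as}

The function
\begin{equation*}
I(x)=\sup_{\lambda \in \R}\bigl(\lambda x-\log \E[e^{\lambda X}]\bigr) \in [0,\infty]
\end{equation*}
is convex and lower semicontinuous, vanishes at $0$ and tends to infinity as $|x| \to \infty$. In particular $I(sx) \leq sI(x)$ for $s \in (0,1]$. It follows that $I$ is nondecreasing on $[0,\infty)$, that $x^*$ is finite whenever $1<m<\infty$, and that in this case
\begin{equation} \label{eq_speed}
I(x)<\log m \ \text{ for } 0 \leq x<x^*, \qquad I(x^*) \leq \log m, \qquad I(x)>\log m \ \text{ for } x>x^*.
\end{equation}

\begin{theorem}[Cram\'er, Chernoff] \label{thm_cramer}
Let $B$ be a half-line of the form $(-\infty,z]$ or $[z,\infty)$. Then
\begin{equation*}
\P\Bigl(\frac{S_n}{n} \in B\Bigr) \leq \exp\Bigl(-n \inf_B I\Bigr) \ \text{ for all } n \in \N,
\qquad
\limn \frac1n \log \P\Bigl(\frac{S_n}{n} \in B\Bigr)=-\inf_B I .
\end{equation*}
\end{theorem}

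We refer to \cite[Section~2.2.1]{DZ10}, in particular to Corollary~2.2.19 there. The limit shows that
\begin{equation} \label{eq_support}
I(z)<\infty \quad \text{implies} \quad \P(X \leq z)>0 \ \text{ and } \ \P(X \geq z)>0 .
\end{equation}

\subsection{Generating function of the Galton-Watson process}

\begin{as} \label{as_mean}
The offspring mean satisfies $1<m<\infty$.
\end{as}

\begin{as}[Schr\"oder case] \label{as_schroeder}
We have $p(0)+p(1)>0$.
\end{as}

Let $f(s)=\E[s^{Z_1}]$ and $q_n=\P(Z_n=0)$. We need only the following facts from \cite[Chapter~I, Sections~1--5]{AN72}. For every Galton-Watson process, $q_n=f(q_{n-1})$, and $q_n$ increases to the extinction probability $q=f(q)$. Under Assumption~\ref{as_mean}, the function $f$ is convex, strictly increasing and continuously differentiable on $[0,1]$, and
\begin{equation} \label{eq_GW}
q<1, \qquad f'(q)<1, \qquad \limn \E[s^{Z_n}]=q \ \text{ for } s \in [0,1).
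\end{equation}
Since $q_1=p(0)$ and $f'(0)=p(1)$, Assumption~\ref{as_schroeder} gives $f'(q_1)>0$. Hence $f'(q_n)>0$ for all $n \geq 1$, and
\begin{equation*}
\rho=-\log f'(q)=-\log \E\bigl[Z_1q^{Z_1-1}\bigr] \in (0,\infty).
\end{equation*}

\section{Results} \label{sec_results}

Following \cite{GH18}, let
\begin{equation*}
H(x)=\inf_{t \in (0,1]}\Bigl\{t\rho+tI\Bigl(\frac{x-(1-t)x^*}{t}\Bigr)\Bigr\} \quad \text{for } x<x^*,
\end{equation*}
and
\begin{equation*}
\IB(x)=
\begin{cases}
I(x)-\log m & \text{for } x>x^*,\\
0 & \text{for } x=x^*,\\
H(x) & \text{for } x<x^*.
\end{cases}
\end{equation*}

\begin{theorem} \label{thm_main}
Let Assumptions \ref{as_step}, \ref{as_mean} and \ref{as_schroeder} hold. Then
\begin{align}
\limn \frac1n \log \P^*(M_n \geq xn)&=-\IB(x) \quad \text{for } x \geq x^*, \label{eq_right}\\
\limn \frac1n \log \P^*(M_n \leq xn)&=-\IB(x) \quad \text{for } x \leq x^*. \label{eq_left}
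\end{align}
Moreover, under $\P^*$ the sequence $(M_n/n)_{n \in \N}$ obeys the large deviation principle with the good rate function $\IB$.
\end{theorem}

\begin{remark}
(a) This is \cite[Theorem~3.2]{GH18} with the hypothesis $\E[Z_1 \log Z_1]<\infty$ weakened to $m<\infty$.

(b) In \cite{GH18} the two limits are displayed with $\P$ in place of $\P^*$. By \eqref{eq_cond} below, this makes no difference in \eqref{eq_right}. In \eqref{eq_left} it makes no difference once the event $\{M_n=-\infty\}$ is excluded, which is necessary when $q>0$.
\end{remark}

The substitution $t=(x^*-x)/(x^*-z)$, which matches $t \in (0,1]$ with $z \in (-\infty,x]$, gives
\begin{equation} \label{eq_R}
H(x)=(x^*-x)R(x), \qquad \text{where} \quad R(x)=\inf_{z \leq x}\frac{\rho+I(z)}{x^*-z}.
\end{equation}
This formula has a simple reading. A lone line of descent moving at speed $z$ pays $\rho+I(z)$ per generation and falls behind the typical maximum by $x^*-z$ per generation. Thus $R(x)$ is the lowest price per unit of lost distance, and the distance to be lost is $(x^*-x)n$. The constraint $z \leq x$ says that this must be done within $n$ generations.

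\section{Preliminaries} \label{sec_prelim}

If $X=0$ almost surely, then $M_n=0$ under $\P^*$, while $x^*=0$ and $\IB$ is infinite away from $0$. The theorem is then trivial, and we exclude this case. So $\P(X \geq \delta)>0$ for some $\delta>0$, and $I(\delta)<\infty$ by Theorem~\ref{thm_cramer}. As $I(s\delta) \leq sI(\delta)$ for $s \in (0,1]$, we have $x^*>0$.

Next we remove the conditioning. Given the first $n$ generations, the process survives with probability $1-q^{Z_n}$, and this lies in $[1-q,1]$ when $M_n>-\infty$. Therefore
\begin{equation} \label{eq_cond}
\P(M_n \in B) \leq \P^*(M_n \in B) \leq \frac{\P(M_n \in B)}{1-q} \qquad \text{for all Borel sets } B \subseteq \R .
\end{equation}

\begin{lemma} \label{lem_upper}
For every $x \geq 0$,
\begin{equation*}
\limn \frac1n \log \P(M_n \geq xn)=\min\{0,\log m-I(x)\}.
\end{equation*}
If $0 \leq x<x^*$, then even $\inf_n \P(M_n \geq xn)>0$.
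\end{lemma}

\begin{proof}
The expected number of particles in $[xn,\infty)$ at time $n$ is $\mu_n=m^n\P(S_n \geq xn)$, and $\frac1n\log\mu_n \to \log m-I(x)$ by Theorem~\ref{thm_cramer}. The upper bound follows from $\P(M_n \geq xn) \leq \min\{1,\mu_n\}$.

For the remaining claims we may assume $I(x)<\infty$. By \eqref{eq_support}, the probability $\P(M_1 \geq x)$ and all $\mu_k$ are then positive. Fix $k \in \N$. Mark the ancestor, and recursively mark $w \in D_{(j+1)k}$ if it descends from a marked $v \in D_{jk}$ with $S_w-S_v \geq xk$. The marked particles form a Galton-Watson process with offspring mean $\mu_k$. Let $g$ be its generating function, and let $s_j>0$ be the probability that $D_{jk}$ contains a marked particle. Such a particle lies in $[xjk,\infty)$. Appending fewer than $k$ steps of size at least $x$, we obtain
\begin{equation} \label{eq_embedded}
\P(M_n \geq xn) \geq \P(M_1 \geq x)^k \, s_{\lfloor n/k \rfloor}.
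\end{equation}
If $x<x^*$, then $\mu_k>1$ for large $k$ by \eqref{eq_speed}. For such $k$ we have $\inf_j s_j>0$, which proves the second claim. In general, the nonincreasing sequence $(s_j)$ either has a positive limit, or it tends to $0$, and then
\begin{equation*}
\frac{s_{j+1}}{s_j}=\frac{1-g(1-s_j)}{s_j} \longrightarrow g'(1)=\mu_k .
\end{equation*}
Either way, \eqref{eq_embedded} yields $\liminf_n \frac1n\log\P(M_n \geq xn) \geq \min\{0,\frac1k\log\mu_k\}$. Now let $k \to \infty$.
\end{proof}

Write $F_n(y)=\P(M_n \leq y)$, which includes the mass $q_n$ at $-\infty$. The next lemma is the weak law of large numbers for $M_n$.

\begin{lemma} \label{lem_speed}
We have $F_n(an) \to q$ for $a<x^*$, and $F_n(bn) \to 1$ for $b>x^*$.
\end{lemma}

\begin{proof}
The second limit follows from Lemma~\ref{lem_upper} and \eqref{eq_speed}. For the first, choose $x \geq 0$ with $a<x<x^*$ and put $c=\inf_n\P(M_n \geq xn)>0$. For fixed $l$ and $n \geq l$, the branching property gives
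\begin{equation*}
F_n(an)=\E\Bigl[\prod_{v \in D_l}F_{n-l}(an-S_v)\Bigr].
\end{equation*}
Each factor is at most $1-c$ once $n$ is so large that $an-S_v<x(n-l)$. By Fatou's lemma, $\limsup_n F_n(an) \leq \E[(1-c)^{Z_l}]$, and this tends to $q$ as $l \to \infty$ by \eqref{eq_GW}. On the other hand, $F_n(an) \geq q_n \to q$.
\end{proof}

\section{Proofs} \label{sec_proofs}

\subsection{Tail probabilities}

In view of \eqref{eq_cond}, the lower deviations are governed by
\begin{equation*}
u_n(y)=\P(-\infty<M_n \leq y)=F_n(y)-q_n .
\end{equation*}
For $n \in \N$ let $G_n(y)=\E[F_{n-1}(y-X)]$. Both $u_n$ and $G_n$ are nondecreasing. Splitting the tree at the first generation gives
\begin{equation} \label{eq_recursion}
F_n(y)=f\bigl(G_n(y)\bigr).
\end{equation}

\begin{lemma} \label{lem_linear}
For all $n \in \N$ and $y \in \R$,
\begin{equation*}
f'(q_{n-1})\,\E[u_{n-1}(y-X)] \;\leq\; u_n(y) \;\leq\; f'\bigl(G_n(y)\bigr)\,\E[u_{n-1}(y-X)].
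\end{equation*}
\end{lemma}

\begin{proof}
We have $u_n(y)=f(G_n(y))-f(q_{n-1})$ and $G_n(y)-q_{n-1}=\E[u_{n-1}(y-X)] \geq 0$. The claim follows from the mean value theorem, because $f'$ is nondecreasing.
\end{proof}

\begin{proof}[Proof of \eqref{eq_right} and \eqref{eq_left}]
\textbf{1. Case}: $x>x^*$

Here \eqref{eq_right} follows from Lemma~\ref{lem_upper}, \eqref{eq_speed} and \eqref{eq_cond}.

\medskip
\noindent\textbf{2. Case}: $x<x^*$

By \eqref{eq_R} and \eqref{eq_cond}, we have to show that $\frac1n\log u_n(xn) \to -(x^*-x)R(x)$.

\smallskip
\emph{Upper bound.} Fix $a \in (x,x^*)$ and put $c_n=f'(G_n(an))$. By \eqref{eq_recursion} and Lemma~\ref{lem_speed}, $f(G_n(an)) \to q=f(q)$. As $f$ is strictly increasing, $G_n(an) \to q$, and so $c_n \to e^{-\rho}$. Using Lemma~\ref{lem_linear} for $y<an$ and $u_n(y) \leq 1$ for $y \geq an$, we get
\begin{equation} \label{eq_step}
u_n(y) \leq \mathbf{1}_{\{y \geq an\}}+c_n\,\E[u_{n-1}(y-X)] \qquad \text{for all } y \in \R .
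\end{equation}
Since $u_0(y)=\mathbf{1}_{\{y \geq 0\}}$, induction on $n$ gives
\begin{equation} \label{eq_sum}
u_n(y) \leq \sum_{j=0}^n \Bigl(\prod_{i=n-j+1}^n c_i\Bigr)\,\P\bigl(S_j \leq y-a(n-j)\bigr).
\end{equation}
The product is at most $K_ne^{-\rho j}$, where $K_n=\prod_{i=1}^n\max\{1,e^{\rho}c_i\}=e^{o(n)}$.

Now take $y=xn$. The term with $j=0$ vanishes, as $x<a$. For $1 \leq j \leq n$, the event in \eqref{eq_sum} is $\{S_j/j \in B\}$ with $B=(-\infty,\,a-(a-x)n/j]$. Every $z \in B$ satisfies $z \leq x$ and $j(x^*-z) \geq (a-x)n$. Hence, by the definition of $R$,
\begin{equation*}
j\bigl(\rho+I(z)\bigr) \geq j(x^*-z)R(x) \geq (a-x)R(x)\,n \qquad \text{for all } z \in B .
\end{equation*}
By the inequality in Theorem~\ref{thm_cramer}, it follows that $e^{-\rho j}\,\P(S_j/j \in B) \leq e^{-(a-x)R(x)n}$. Summing over $j$,
\begin{equation*}
u_n(xn) \leq nK_n\,e^{-(a-x)R(x)n},
\end{equation*}
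also when $R(x)=\infty$. The upper bound follows on letting $n \to \infty$ and then $a \uparrow x^*$.

\smallskip
\emph{Lower bound.} Fix $z \leq x$ with $I(z)<\infty$; if there is no such $z$, there is nothing to prove. For $1 \leq j \leq n-1$, apply the left inequality of Lemma~\ref{lem_linear} $j$ times and restrict the resulting expectation $\E[u_{n-j}(xn-S_j)]$ to the event $\{S_j \leq zj\}$. This gives
\begin{equation} \label{eq_product}
u_n(xn) \geq \Bigl(\prod_{i=n-j}^{n-1}f'(q_i)\Bigr)\,\P(S_j \leq zj)\;u_{n-j}(xn-zj).
\end{equation}
The numbers $f'(q_i)$, $i \geq 1$, are positive and converge to $e^{-\rho}$. So the product equals $e^{-\rho j+o(n)}$, uniformly in $j$. Fix $b>x^*$ and choose
\begin{equation*}
t=\frac{b-x}{b-z} \in (0,1], \qquad j=\min\{\lceil tn \rceil,\,n-1\}.
\end{equation*}
Then the last factor in \eqref{eq_product} is bounded away from $0$ for large $n$. Indeed, if $z<x$, then $t<1$, so $n-j \to \infty$ and eventually $j \geq tn$. The latter means that $xn-zj \geq b(n-j)$, and the factor tends to $1-q$ by Lemma~\ref{lem_speed}. If $z=x$, then $j=n-1$ and the factor is $u_1(x)$, which is positive by \eqref{eq_support}. Since $j/n \to t$, Theorem~\ref{thm_cramer} now yields
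\begin{equation*}
\liminf_{n \to \infty}\frac1n\log u_n(xn) \geq -(b-x)\,\frac{\rho+I(z)}{b-z}.
\end{equation*}
Let $b \downarrow x^*$ and take the supremum over $z$.

\medskip
\noindent\textbf{3. Case}: $x=x^*$

As $I(x^*) \leq \log m$, Lemma~\ref{lem_upper} and \eqref{eq_cond} give \eqref{eq_right}. For $0 \leq x'<x^*$ we have $\P^*(M_n \leq x^*n) \geq \P^*(M_n \leq x'n)$, and the choice $z=0$ in \eqref{eq_R} shows that $H(x') \leq (x^*-x')\rho/x^*$. So \eqref{eq_left} follows from the second case on letting $x' \uparrow x^*$.
\end{proof}

\subsection{Large deviation principle}

The passage from half-lines to general sets is routine once the shape of $\IB$ is known.

\begin{lemma} \label{lem_shape}
The function $\IB$ is lower semicontinuous and tends to infinity as $|x| \to \infty$. If $\IB(x)<\infty$, and $x'<x \leq x^*$ or $x^* \leq x<x'$, then $\IB(x')>\IB(x)$.
\end{lemma}

\begin{proof}
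Choose $\theta>0$ so small that $\theta x^*+\log\E[e^{-\theta X}] \leq \rho$. Taking $\lambda=-\theta$ in the definition of $I$ gives $\rho+I(z) \geq \theta(x^*-z)$, so that $R \geq \theta$. Since $R$ is also nonincreasing, \eqref{eq_R} gives the growth and the strict monotonicity to the left of $x^*$. To the right, they follow from \eqref{eq_speed} and from $I(x') \geq (x'/x)I(x)$ for $0<x<x'$.

Lower semicontinuity is inherited from $I$ on $(x^*,\infty)$, and it holds at $x^*$ because $\IB \geq 0$. On $(-\infty,x^*)$ the function $\varphi(z)=(\rho+I(z))/(x^*-z)$ is lower semicontinuous. Hence $R(x+\varepsilon)=\min\{R(x),\inf_{[x,x+\varepsilon]}\varphi\} \to R(x)$ as $\varepsilon \downarrow 0$. Being nonincreasing and right-continuous, $R$ is lower semicontinuous, and so is $H$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_shape}, $\IB$ is a good rate function. Let $C \subseteq \R$ be closed. We claim that
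\begin{equation*}
\limsup_{n \to \infty}\frac1n\log\P^*(M_n/n \in C) \leq -\inf_C \IB .
\end{equation*}
This is trivial if $x^* \in C$. Otherwise $C$ is covered by at most two half-lines $(-\infty,x_-]$ and $[x_+,\infty)$ with $x_-<x^*<x_+$ and $x_\pm \in C$, and the claim follows from \eqref{eq_right} and \eqref{eq_left}.

Let $U \subseteq \R$ be open and let $x \in U$ satisfy $\IB(x)<\infty$. If $x \leq x^*$, pick $x'<x$ with $(x',x] \subseteq U$. Then
\begin{equation*}
\P^*(M_n/n \in U) \geq \P^*(M_n \leq xn)-\P^*(M_n \leq x'n)=\exp\bigl(-\IB(x)n+o(n)\bigr)
\end{equation*}
by \eqref{eq_left}, because $\IB(x')>\IB(x)$. If $x>x^*$, use an interval $[x,x') \subseteq U$ and \eqref{eq_right} in the same way. Thus $\liminf_n\frac1n\log\P^*(M_n/n \in U) \geq -\inf_U \IB$.
\end{proof}

\end{document}
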